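\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\tm}{\widetilde{\mathfrak{m}}}
\newcommand{\tn}{\widetilde{\mathfrak{n}}}
\newcommand{\tu}{\widetilde{\mathfrak{u}}}
\newcommand{\bs}{\backslash}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The infinitesimal Jacquet--Rallis trace formula]
{A short proof of the infinitesimal Jacquet--Rallis trace formula for unitary groups}
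\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zydor's infinitesimal Jacquet--Rallis trace formula for unitary groups. The truncated kernel is integrable, for every value of the truncation parameter, because its terms cancel in pairs along one well-chosen simple root. A single change of variables shows that its integral satisfies differential equations with constant coefficients. This gives the exponential-polynomial form of the integral and the invariance of its constant term, with no descent to Levi subgroups. The Fourier identity holds before integration. We also give a short proof of the expression of the relatively regular semisimple terms by zeta integrals.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}

Let $E/F$ be a quadratic extension of number fields and let $\A$ be the ad\`ele ring of $F$. For an $F$-group $G$, write $[G]=G(F)\bs G(\A)$. Let $V\subset W$ be non-degenerate Hermitian spaces of dimensions $n$ and $n+1$. The group $U=U(V)$ acts by conjugation on the Lie algebra $\tu$ of $U(W)$. The approach of Jacquet and Rallis \cite{JR} to the Gan--Gross--Prasad conjecture leads, after linearization, to the integral
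\[
\int_{[U]}\sum_{\xi\in\tu(F)}f(x^{-1}\cdot\xi)\,dx,\qquad f\in\cS(\tu(\A)),
\]
which usually diverges. Zydor \cite{Z} regularized it by truncation and obtained an identity between invariant distributions and their Fourier transforms. This identity is a main tool in the singular transfer of Chaudouard and Zydor \cite{CZ}.

The proof in \cite{Z} follows Arthur \cite{A1,A2} and Chaudouard \cite{Ch}. Convergence is obtained from Arthur's functions $\sigma_1^2$, a stratification of the Lie algebras of Levi subgroups, and estimates on each stratum. The dependence on the truncation parameter and the invariance are obtained from the functions $\Gamma'_Q$ and a descent to Levi subgroups. That descent also requires the trace formula for $\mathfrak{gl}_k$.

Later treatments of relative trace formulae \cite{BPCZ,BLX} organize the convergence around approximation by constant terms. The dependence on the parameter is still derived in \cite{BLX} by descent to Levi subgroups. Asgari and Kaveh \cite{AK} recast the combinatorics of both steps in terms of polytopes. For general representations, Levy \cite{Le} studies the asymptotics of the integral over a truncated domain, and Sakellaridis \cite{Sa} defines an invariant regularization under a condition on exponents.

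\subsection{Our results}

The set $\tu(F)$ is partitioned into classes $\fo\in\cO$, recalled in \S\ref{ss:inv}. A standard parabolic subgroup $P$ of $U$ is the stabilizer of an isotropic flag. Let $\tm_P\oplus\tn_P$ be the Levi decomposition of the stabilizer of that flag in $\tu$. In Arthur's notation, Zydor's kernels are
\begin{align*}
k_{P,\fo}(x)&=\sum_{\xi\in\fo\cap\tm_P(F)}\int_{\tn_P(\A)}f(x^{-1}\cdot(\xi+Y))\,dY,\\
k^T_\fo(x)&=\sum_P(-1)^{\dim\fa_P}\sum_{\delta\in P(F)\bs U(F)}
\hat\tau_P(H_P(\delta x)-T)\,k_{P,\fo}(\delta x).
\end{align*}
The parameter $T$ lies in the space $\fa$ attached to the minimal parabolic subgroup. The trace formula consists of the next three statements. They are Th\'eor\`emes 1.1--1.3 of \cite{Z}, together with the invariance properties announced there. In \cite{Z} the parameter is taken sufficiently regular; here it is arbitrary.

\begin{theo}[cf.\ \ref{th:conv}]\label{th:A}
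For every $T\in\fa$, the sum $\sum_{\fo}\int_{[U]}|k_\fo^T(x)|\,dx$ is finite.
\end{theo}

\begin{theo}[cf.\ \ref{th:exp}, \ref{th:inv}]\label{th:B}
The integral $J_\fo^T(f)=\int_{[U]}k^T_\fo(x)\,dx$ is an exponential polynomial in $T$, and its purely polynomial part is a constant $J_\fo(f)$. The distribution $J_\fo$ is $U(\A)$-invariant and involves no choice other than the Haar measure on $U(\A)$.
\end{theo}

\begin{theo}[cf.\ \ref{th:tf}]\label{th:C}
Let $\hat f$ be any of the partial Fourier transforms of Section~\ref{s:tf}. Then $\sum_\fo J_\fo(f)=\sum_\fo J_\fo(\hat f)$, and both sums converge absolutely.
\end{theo}

The proof rests on two observations. First, the simple roots $\alpha_i$ and the fundamental weights $\varpi_i$ are dual bases, so $\|H\|^2=\sum_i\alpha_i(H)\varpi_i(H)$. For large $H$ there is therefore an index $j$ for which $\alpha_j(H)$ and $\varpi_j(H)$ are large and of the same sign. If they are negative, the corresponding piece of the kernel vanishes. If they are positive, its terms cancel in pairs, up to a small error.

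Second, the truncation is made with one height function for each maximal standard parabolic subgroup. If only the $j$-th height is changed, the integral changes by a function of $T$ that is homogeneous in the direction $\varpi_j$, with non-zero exponent. All of Theorem~\ref{th:B} follows from this.

Thus we use neither $\sigma_1^2$, nor $\Gamma'_Q$, nor any distribution on a Levi subgroup. The descent formulae and the asymptotic estimate in $T$ that serve as intermediate steps in \cite{Z} are not needed, and we do not reprove them. From the theory of the trace formula we quote only two facts of reduction theory, stated in \S\ref{ss:red}. No result of \cite{Z} is used.

The remaining theorem of \cite{Z}, Th\'eor\`eme 1.4, evaluates certain terms of the formula. We prove it in the last section, on which the others do not depend.

\begin{theo}[cf.\ \ref{th:zeta}]\label{th:D}
Let $\fo$ be a relatively regular semisimple class. The zeta integrals attached to its orbits of maximal dimension continue meromorphically. Their sum is holomorphic at the origin, where it equals $J_\fo(f)$.
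\end{theo}

Several ingredients are borrowed. Comparing two parabolic subgroups that differ by one root is the classical approximation by the constant term \cite[I.2]{MW}, used for truncated kernels in \cite{BPCZ,BLX}. Carrying out the comparison by Poisson summation goes back to \cite{A1,Ch}. Positivity arguments with dual bases are familiar from the combinatorics of cones \cite[Ch.~1]{LW}. The principle that non-zero exponents force invariance appears in \cite{Z,Sa}. For Theorem~\ref{th:D} we remove the divergent terms by modifying $f$ at one place, in the spirit of the regularized Siegel--Weil formula \cite{KR,Ic}. For related formulae on general linear groups, under a support condition at one place, see \cite{Lu}.

\section{Prolegomena}

\subsection{The unitary group and its parabolic subgroups}

Let $\Phi$ be the Hermitian form on $V$ and $r$ its Witt index. Choose $r$ mutually orthogonal hyperbolic pairs of isotropic lines $(D_i,D_i^\sharp)$. Put $V_i=D_1\oplus\dots\oplus D_i$ and define $V_i^\sharp$ likewise. These lines determine a maximal split torus $A_0$ of $U$, which acts on $D_i$ by a character $e_i$.

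We identify $\fa$ and its dual with Euclidean $\R^r$, with orthonormal basis $(e_i)$, and we write $\lambda(H)$ for the scalar product. Put
\[
\alpha_i=e_i-e_{i+1}\quad(e_{r+1}=0),\qquad \varpi_i=e_1+\dots+e_i\qquad(1\le i\le r).
\]
Up to positive factors these are the simple roots and the fundamental weights. They are dual bases, so
\begin{equation}\label{eq:parseval}
\|H\|^2=\sum_{i=1}^r\alpha_i(H)\varpi_i(H).
\end{equation}

For $I\subset\{1,\dots,r\}$, let $P_I=M_IN_I$ be the stabilizer of the flag $(V_i)_{i\in I}$, with $A_0\subset M_I$. These are the standard parabolic subgroups, and $P_\varnothing=U$. The index $\{i\}$ is shortened to $i$, and the index $\{1,\dots,r\}$ to $0$. The space $\fa_I$ is spanned by the $\varpi_i$ with $i\in I$. Equivalently, it is defined by $\alpha_i=0$ for $i\notin I$.

An admissible maximal compact subgroup $K$ of $U(\A)$ defines the Harish-Chandra map $H_0:U(\A)\to\fa$. Its orthogonal projection to $\fa_I$ is $H_I$. Let $\ell=[F:\Q]$. For $H\in\fa$, let $e^H\in A_0(\A)$ be trivial at the finite places and have $i$-th coordinate $\exp(e_i(H)/\ell)$ at each infinite place. Then $H_0(e^H)=H$.

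As a representation of $U$ we have $\tu=\fu\oplus V\oplus\fu_1$, where $\fu=\operatorname{Lie}U$ and $\fu_1$ is a trivial line. The action is
\[
g\cdot(B,u,d)=(gBg^{-1},gu,d).
\]
The three summands are orthogonal for the non-degenerate invariant form $\langle X,Y\rangle=\operatorname{Tr}(XY)$.

The weights of $A_0$ on $\tu$ have the form $0$, $\pm e_i$ or $\pm e_i\pm e_k$. Each is an integral combination of the $\alpha_i$ with coefficients of one sign. The space $\tm_I=\tm_{P_I}$ is the sum of the weight spaces whose weight involves no $\alpha_i$ with $i\in I$. The space $\tn_I$ is the sum of those whose weight involves such an $\alpha_i$ with positive coefficient. If $k=\max I$, and $\fm_I,\fn_I$ are the Lie algebras of $M_I,N_I$, then
\begin{equation}\label{eq:levi}
\tm_I=\fm_I\oplus(V_k\oplus V_k^\sharp)^\perp\oplus\fu_1,\qquad \tn_I=\fn_I\oplus V_k .
\end{equation}

We fix a Haar measure on $U(\A)$. The ad\`elic points of vector spaces and unipotent groups carry the measure for which the rational points have covolume $1$. The kernel $k_{I,\fo}=k_{P_I,\fo}$ is left invariant under $P_I(F)N_I(\A)$.

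\subsection{The invariants}\label{ss:inv}

Two elements $(B,u,d)$ and $(B',u',d')$ of $\tu(F)$ lie in the same class $\fo\in\cO$ when the following hold: $d=d'$; $\Phi(u,B^ku)=\Phi(u',B'^ku')$ for $0\le k<n$; and the semisimple parts $B_s$, $B_s'$ are $U(F)$-conjugate.

\begin{lem}\label{lem:class}
\emph{(a)} Let $F'\supset F$ be a field, $B\in\fm_I(F')$ and $Y\in\fn_I(F')$. Then $(B+Y)_s$ is $N_I(F')$-conjugate to $B_s$.

\emph{(b)} If $X\in\tm_I(F)$ and $Y\in\tn_I(F)$, then $X$ and $X+Y$ lie in the same class.
\end{lem}

\begin{proof}
(a) The element $(B+Y)_s$ is tangent to an $F'$-torus of $P_I$, hence to a Levi $F'$-subgroup. All such subgroups are conjugate under $N_I(F')$ \cite[20.5]{Bo}. So an $N_I(F')$-conjugate of $(B+Y)_s$ lies in $\fm_I$. It is congruent to $B_s$ modulo $\fn_I$, hence equal to $B_s$.

(b) The cocharacter $\sum_{i\in I}\varpi_i$ contracts $X+Y$ to $X$, so invariant polynomials agree at these two points. The remaining condition follows from (a).
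\end{proof}

\subsection{Reduction theory}\label{ss:red}

We quote two facts. The first is \cite[Lemma~5.1]{A1}: given $x\in U(\A)$ and $C\in\R$, only finitely many $\delta\in P_I(F)\bs U(F)$ satisfy $\varpi_i(H_0(\delta x))>C$ for all $i\in I$.

For the second, fix once and for all a sufficiently regular $T_1\in\fa$. For $S\subset\{1,\dots,r\}$, let $\chi_S$ be Arthur's function $F^{P_S}(\cdot,T_1)$. It is the characteristic function of a relatively compact subset of $e^{\fa_S}P_S(F)N_S(\A)\bs U(\A)$. Hence there are compact sets $\Omega\subset N_0(\A)$ and $\Gamma\subset U(\A)$ such that
\begin{equation}\label{eq:supp}
\chi_S\ \text{ vanishes outside }\ P_S(F)\,\Omega\,e^{\fa_S}\,\Gamma .
\end{equation}
For $i\in S$, let $\tau_{S,i}$ be the characteristic function of the set of $x$ with $\alpha_i(H_S(x)-T_{1,S})>0$, where $T_{1,S}$ is the projection of $T_1$ to $\fa_S$. Then \cite[Lemma~6.4]{A1} states that, for all $I$ and $x$,
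\begin{equation}\label{eq:part}
\sum_{S\supset I}\ \sum_{\delta\in P_S(F)\bs P_I(F)}\chi_S(\delta x)\prod_{i\in S\smallsetminus I}\tau_{S,i}(\delta x)=1 .
\end{equation}

\subsection{Bruhat--Schwartz functions}

Write $\A=\A_\infty\times\A^\infty$. The Bruhat--Schwartz functions with a prescribed compact support and a prescribed open group of periods in the $\A^\infty$-variable form a finite sum of copies of the archimedean Schwartz space. By a \emph{seminorm} we mean one that is continuous on each such subspace. A \emph{bounded family} is a bounded subset of one such subspace. Bounded families remain bounded under the action of a compact subset of $U(\A)$. They also remain bounded under restriction, integration and Fourier transformation along rational subspaces.

\section{Convergence of the kernel}

A \emph{system of heights} is a family $h=(h_1,\dots,h_r)$ of continuous real functions on $U(\A)$ such that
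\[
h_i(px)=\tfrac12\log|\det(p|_{V_i})|_{\A_E}+h_i(x),\qquad p\in P_i(\A).
\]
The basic example is $h^0_i=\varpi_i\circ H_0$. For any $h$, the difference $h_i-h_i^0$ is bounded, because $P_i(\A)\bs U(\A)$ is compact. For $T\in\fa$, let $h-T$ be the system $(h_i-\varpi_i(T))_i$.

Let $\hat\tau_i$ be the characteristic function of $\{h_i>0\}$, and put
\[
k_\fo^h(x)=\sum_I(-1)^{|I|}\sum_{\delta\in P_I(F)\bs U(F)}k_{I,\fo}(\delta x)\prod_{i\in I}\hat\tau_i(\delta x).
\]
The sums are finite by \S\ref{ss:red}. The kernel $k^T_\fo$ of the introduction is the case $h=h^0-T$.

\begin{theo}\label{th:conv}
For every $f\in\cS(\tu(\A))$ and every system of heights $h$,
\[
\sum_{\fo\in\cO}\int_{[U]}|k_\fo^h(x)|\,dx<\infty .
\]
If $J^h_\fo(f)$ denotes the integral of $k^h_\fo$ over $[U]$, then $T\mapsto J_\fo^{h-T}(f)$ is continuous.
\end{theo}

The proof needs one estimate.

\begin{lem}\label{lem:root}
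Let $j\notin I$, $I'=I\cup\{j\}$ and $C\geq0$. There is a constant $\kappa$ such that, for every $N\geq 0$,
\[
\sum_\fo|k_{I,\fo}(x)-k_{I',\fo}(x)|\ll_N e^{\kappa\|H\|-N\alpha_j(H)}
\]
for all $x=\omega e^Hc$ with $\omega\in\Omega$, $c\in\Gamma$, and $\alpha_i(H)\ge-C$ for every $i\notin I$.
\end{lem}

\begin{proof}
Both kernels are left $N_I(\A)$-invariant, so we may replace $\omega$ by its component in $(N_0\cap M_I)(\A)$. By the hypothesis on $H$, the element $e^{-H}\omega e^Hc$ then stays in a compact set. Absorbing it into $f$, we reduce to the case where $x=e^H$ and $f$ runs over a bounded family.

Write $\tm_I=\fn^-\oplus\tm_{I'}\oplus\fn^+$, according to the sign of the coefficient of $\alpha_j$ in a weight. Then $\tn_{I'}=\fn^+\oplus\tn_I$, and $\langle\,,\rangle$ puts $\fn^+$ and $\fn^-$ in duality. Let $\xi^-$ denote the component of $\xi$ in $\fn^-$. Fix a non-trivial character $\psi$ of $F\bs\A$. Define bounded families on $\tm_I(\A)$ and on $(\tm_{I'}\oplus\fn^-)(\A)$ by
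\[
\phi(X)=\int_{\tn_I(\A)}f(X+Y)\,dY,\qquad
\phi'(X+X^-)=\int_{\fn^+(\A)}\phi(X+Y)\psi(\langle Y,X^-\rangle)\,dY .
\]
If $\Delta_I$ is the modulus of $e^H$ on $\tn_I(\A)$, then
\[
k_{I,\fo}(e^H)=\Delta_I\sum_{\xi\in\fo\cap\tm_I(F)}\phi(e^{-H}\cdot\xi).
\]
By Lemma~\ref{lem:class}, the terms with $\xi^-=0$ are indexed by $(\fo\cap\tm_{I'}(F))+\fn^+(F)$. Apply Poisson summation over $\fn^+(F)$ to these terms. The zero frequency gives exactly $k_{I',\fo}(e^H)$. The sum to be estimated is therefore at most
\begin{equation}\label{eq:two}
\Delta_I\sum_{\substack{\xi\in\tm_I(F)\\ \xi^-\ne0}}|\phi(e^{-H}\cdot\xi)|
+\Delta_{I'}\sum_{\substack{\xi\in(\tm_{I'}\oplus\fn^-)(F)\\ \xi^-\ne0}}|\phi'(e^{-H}\cdot\xi)| .
\end{equation}

Since $e^H$ is trivial at the finite places, $\xi$ and $\xi^-$ may be confined to fixed lattices. Take a Euclidean norm on $\tu(\A_\infty)$ for which the weight spaces are orthogonal. A weight of $\fn^-$ has the form $-\sum_{i\notin I}n_i\alpha_i$ with $n_i\ge0$ and $n_j\ge1$. Hence the vectors in \eqref{eq:two} satisfy
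\[
\|e^{-H}\cdot\xi\|\gg e^{\alpha_j(H)/\ell},\qquad \|e^{-H}\cdot\xi\|\ge e^{-2\|H\|}\|\xi\| .
\]
Fix $D>\dim_\Q\tu(F)$. Both $|\phi(X)|$ and $|\phi'(X)|$ are $O(\|X_\infty\|^{-\ell N-D})$. So each summand is $O(e^{2D\|H\|-N\alpha_j(H)}\|\xi\|^{-D})$. The series $\sum\|\xi\|^{-D}$ converges, and $\Delta_I,\Delta_{I'}=e^{O(\|H\|)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:conv}]
Inserting \eqref{eq:part} in the term of index $I$ gives
\[
k^h_\fo(x)=\sum_S\sum_{\delta\in P_S(F)\bs U(F)}\Psi^h_{S,\fo}(\delta x),
\]
where
\begin{equation}\label{eq:Psi}
\Psi^h_{S,\fo}=\chi_S\sum_{I\subset S}(-1)^{|I|}\,k_{I,\fo}\prod_{i\in I}\hat\tau_i\prod_{i\in S\smallsetminus I}\tau_{S,i}.
\end{equation}
We claim that, for every $N$,
\begin{equation}\label{eq:decay}
\sum_\fo|\Psi^h_{S,\fo}(x)|\ll_Ne^{-N\|H\|}\qquad(x=\omega e^Hc,\ \ \omega\in\Omega,\ H\in\fa_S,\ c\in\Gamma).
\end{equation}
For bounded $H$ this is clear, since $x$ then stays in a compact set. Let $\|H\|$ be large. Note that
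\[
H_S(x)=H+O(1),\qquad h_i(x)=\varpi_i(H)+O(1).
\]
By \eqref{eq:parseval} there is an index $j$, necessarily in $S$, with $\alpha_j(H)\varpi_j(H)\ge\|H\|^2/r$. Each factor is $O(\|H\|)$. So the two factors have the same sign, and both are $\gg\|H\|$ in absolute value.

If they are negative, then $\tau_{S,j}(x)=\hat\tau_j(x)=0$. Every term of \eqref{eq:Psi} contains one of these two factors, so $\Psi_{S,\fo}^h(x)=0$.

If they are positive, then $\tau_{S,j}(x)=\hat\tau_j(x)=1$. Pairing $I$ with $I\cup\{j\}$ gives
\[
|\Psi^h_{S,\fo}(x)|\le\sum_{I\subset S\smallsetminus\{j\}}|k_{I,\fo}(x)-k_{I\cup\{j\},\fo}(x)|\prod_{i\in S\smallsetminus I}\tau_{S,i}(x).
\]
In a non-zero term, $\alpha_i(H)$ is bounded below for $i\in S\smallsetminus I$. It vanishes for $i\notin S$. So Lemma~\ref{lem:root} applies, and \eqref{eq:decay} follows because $\alpha_j(H)\gg\|H\|$.

By the Iwasawa decomposition, the set of $\omega e^Hc$ with $\|H\|\le t$ has volume $O(e^{\kappa' t})$ for some $\kappa'$. Together with \eqref{eq:supp} and \eqref{eq:decay}, this proves the convergence, and it gives
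\begin{equation}\label{eq:J}
J_\fo^h(f)=\sum_S\int_{P_S(F)\bs U(\A)}\Psi^h_{S,\fo}(x)\,dx .
\end{equation}

The bound \eqref{eq:decay} is uniform over the systems $h-T$ with $T$ bounded. Each level set of $h_i$ has measure zero, since its left translates by the $e^{s\varpi_i}$, $s\in\R$, are pairwise disjoint. Continuity in $T$ follows by dominated convergence.
\end{proof}

\section{Qualitative properties}

In this section we omit $f$ and $\fo$ from the notation when they are fixed.

\subsection{Changing one height}

\begin{lem}\label{lem:one}
Suppose that two systems of heights $h,h'$ differ only in their $j$-th member. Then $R(T)=J^{h-T}-J^{h'-T}$ satisfies
\[
R(T+s\varpi_j)=e^{2js}R(T),\qquad T\in\fa,\ s\in\R .
\]
\end{lem}

\begin{proof}
Put $R_S^T=\Psi_S^{h-T}-\Psi_S^{h'-T}$. Only the terms of \eqref{eq:Psi} with $j\in I\subset S$ survive in this difference. They are left $N_j(\A)$-invariant, and they do not involve $\tau_{S,j}$.

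The element $a=e^{s\varpi_j}$ is central in $M_j(\A)$. Let $\delta_j(a)$ be its modulus on $\fn_j(\A)$. In the surviving terms, replacing $x$ by $ax$ has three effects. It does not change $\chi_S$ or the $\tau_{S,i}$ with $i\ne j$. It adds $\varpi_i(s\varpi_j)$ to $h_i$. Finally, since $a$ acts trivially on $\tm_j$, it multiplies $k_I$ by the modulus of $a$ on $\tn_j(\A)$. By \eqref{eq:levi} this modulus is $e^{2js}\delta_j(a)$, because $\dim_FV_j=2j$. Hence
\[
R_S^{T+s\varpi_j}(ax)=e^{2js}\delta_j(a)R^T_S(x).
\]
Integrate over $P_S(F)\bs U(\A)$. For a left $N_j(\A)$-invariant integrand, the substitution $x\mapsto ax$ multiplies the integral by $\delta_j(a)$, by the Iwasawa decomposition for $P_j$. Cancel this factor and sum over $S$, using \eqref{eq:J}.
\end{proof}

\subsection{The behaviour in $T$}

Let $\partial_H$ be the derivative in the direction $H$. Let $\mathcal E$ be the space of smooth functions $g$ on $\fa$ such that
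\begin{equation}\label{eq:pde}
(\partial_{\varpi_j}-2j)\,\partial_{\alpha_j}\,g=0,\qquad 1\le j\le r .
\end{equation}

\begin{lem}\label{lem:pde}
The space $\mathcal E$ has finite dimension. Each of its elements has the form $c+\sum_{k=1}^re^{2\varpi_k(T)}p_k(T)$, with $c$ a constant and the $p_k$ polynomials.
\end{lem}

\begin{proof}
The symbols of \eqref{eq:pde} are $q_j(\lambda)=(\varpi_j(\lambda)-2j)\,\alpha_j(\lambda)$. Let $\lambda\in\C^r$ be a non-zero common root. Put $I=\{j:\alpha_j(\lambda)\ne0\}$ and $k=\max I$. Then $\lambda-2\varpi_k$ lies in $\fa_I\otimes\C$. It is also orthogonal to $\fa_I$, since $\varpi_j(\lambda)=2j=\varpi_j(2\varpi_k)$ for $j\in I$. Hence $\lambda=2\varpi_k$.

In particular, every coordinate of a common root is $0$ or $2$. By the Nullstellensatz there is an integer $\nu$ such that $(\partial_{e_i}(\partial_{e_i}-2))^\nu$ kills $\mathcal E$ for every $i$. Solving these ordinary differential equations one variable at a time, we see that $\mathcal E$ has finite dimension and consists of exponential polynomials $\sum_\lambda e^{\lambda(T)}p_\lambda(T)$.

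Each summand satisfies \eqref{eq:pde} separately, so its exponent is a common root of the $q_j$. Finally, $\partial_{\varpi_j}-2j$ is injective on polynomials. So the summand with $\lambda=0$ is killed by every $\partial_{\alpha_j}$, and is constant.
\end{proof}

\begin{theo}\label{th:exp}
For every system of heights $h$, the function $T\mapsto J^{h-T}_\fo(f)$ belongs to $\mathcal E$. It is therefore an exponential polynomial with constant purely polynomial part.
\end{theo}

\begin{proof}
Call this function $g$. The systems $h$ and $h-t\alpha_j$ differ only in their $j$-th member. So Lemma~\ref{lem:one} gives
\[
g(T+s\varpi_j+t\alpha_j)-g(T+s\varpi_j)=e^{2js}\bigl(g(T+t\alpha_j)-g(T)\bigr).
\]
The convolution of $g$ with a smooth compactly supported function satisfies the same identity. Differentiating at $s=t=0$ shows that this convolution lies in $\mathcal E$. Being continuous, $g$ is a locally uniform limit of such convolutions. Since $\dim\mathcal E<\infty$, it lies in $\mathcal E$.
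\end{proof}

\subsection{Invariance and independence of choices}

\begin{theo}\label{th:inv}
The constant term $J_\fo(f)$ of $T\mapsto J_\fo^{h-T}(f)$ does not depend on $h$. The distribution $J_\fo$ is $U(\A)$-invariant, and it does not depend on $K$, $P_0$ or $M_0$.
\end{theo}

\begin{proof}
One can pass from any system of heights to any other by changing one member at a time. In the situation of Lemma~\ref{lem:one}, the constant term $c$ of $R\in\mathcal E$ satisfies $c=e^{2js}c$, so $c=0$. This proves the first assertion.

Each of the other assertions amounts to a change of $h$. This is clear for $K$. For $y\in U(\A)$, put $f^y(X)=f(y\cdot X)$. The substitution $x\mapsto xy$ gives $J^{h-T}_\fo(f^y)=J_\fo^{h'-T}(f)$ with $h'(x)=h(xy)$. Finally, any other choice of $(P_0,M_0)$ is $(\gamma^{-1}P_0\gamma,\gamma^{-1}M_0\gamma)$ for some $\gamma\in U(F)$. With the heights $x\mapsto h(\gamma x)$, its truncated kernel is $k_\fo^h(\gamma x)=k_\fo^h(x)$.
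\end{proof}

\subsection{Regular semisimple orbits}

Suppose that $\fo$ is the $U(F)$-orbit of an element $X$ with trivial stabilizer. For $I\neq\varnothing$, a non-trivial torus fixes $\tm_I$ pointwise, so $k_{I,\fo}=0$. Hence
\[
J^T_\fo(f)=J_\fo(f)=\int_{U(\A)}f(x^{-1}\cdot X)\,dx .
\]
The integral converges absolutely, by Theorem~\ref{th:conv} applied to a Bruhat--Schwartz majorant of $|f|$.

\section{The infinitesimal trace formula}\label{s:tf}

Let $\ft\subset\tu$ be a $U$-stable subspace on which $\langle\,,\rangle$ is non-degenerate. For instance, $\ft$ may be the sum of any subset of the three spaces $\fu$, $V$, $\fu_1$. Put
\[
\hat f(X+X')=\int_{\ft(\A)}f(Y+X')\,\psi(\langle X,Y\rangle)\,dY,\qquad X\in\ft(\A),\ X'\in\ft^\perp(\A).
\]

\begin{theo}\label{th:tf}
The function $\sum_\fo k_\fo^h$ is unchanged when $f$ is replaced by $\hat f$. Moreover
\[
\sum_{\fo\in\cO}J_\fo(f)=\sum_{\fo\in\cO}J_\fo(\hat f),
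\]
and both series converge absolutely.
\end{theo}

\begin{proof}
The sum $\sum_\fo k_{I,\fo}(x)$ is the integral of $X\mapsto f(x^{-1}\cdot X)$ over the closed subgroup $\tm_I(F)+\tn_I(\A)$. Since $\ft$ and $\ft^\perp$ are $A_0$-stable, this subgroup is the direct sum of its intersections with $\ft(\A)$ and $\ft^\perp(\A)$. The first intersection is $\ft^0(F)+\ft^+(\A)$, where $\ft^0=\ft\cap\tm_I$ and $\ft^+=\ft\cap\tn_I$.

The form pairs opposite weights. So it is non-degenerate on $\ft^0$, and the orthogonal of $\ft^+$ in $\ft$ is $\ft^0\oplus\ft^+$. By Fourier inversion along $\ft^+$ and Poisson summation on $\ft^0$, a Bruhat--Schwartz function on $\ft(\A)$ and its Fourier transform therefore have the same integral over $\ft^0(F)+\ft^+(\A)$. The map $f\mapsto\hat f$ commutes with $U(\A)$. Hence $\sum_\fo k_{I,\fo}$ is the same for $f$ and $\hat f$, for every $I$. This proves the first assertion.

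By Theorem~\ref{th:conv}, it follows that $\sum_\fo J_\fo^T(f)=\sum_\fo J_\fo^T(\hat f)$ for every $T$, with absolute convergence. The constant term is a linear form on the finite-dimensional space of functions $\mathcal E$. It is therefore a finite linear combination of evaluations at points. Applying this combination gives the theorem.
\end{proof}

This completes the proof of Theorems \ref{th:A}--\ref{th:C}.

\section{Relatively regular semisimple orbits}

A class $\fo$ is \emph{relatively regular semisimple} if it contains an element $(B,u,d)$ such that $B$ has separable characteristic polynomial. Fix such $\fo$, $B$ and $d$. We first describe the orbits in $\fo$, as in \cite{Z}. We then study the zeta integrals on the centralizer of $B$ and pass from there to $U$. Finally we reduce to test functions that need no truncation.

\subsection{The orbits in the class and the result}

The space $V$ is free of rank one over the \'etale algebra $E[B]$. Adjunction is an involution of this algebra. Its fixed points form a product of fields $F_i$, and $E[B]=\prod E_i$ with $E_i=F_i\otimes_FE$. We may identify $V$ with $\prod E_i$, so that
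\[
\Phi(u,u')=\sum_i\operatorname{Tr}_{E_i/E}(c_i\bar u_iu'_i),\qquad c_i\in F_i^\times .
\]
The centralizer of $B$ in $U$ is the torus $\bT=\prod\bT_i$, where $\bT_i$ is defined in $E_i$ by $\bar tt=1$.

The powers of $B$ span $\prod E_i$, and the trace form is non-degenerate. So knowing the numbers $\Phi(u,B^ku)$ is the same as knowing the norms $\bar u_iu_i$. Hence there are $\nu_i\in F_i$ such that
\[
V_\fo:=\{u:(B,u,d)\in\fo\}=\{u:\bar u_iu_i=\nu_i\text{ for all }i\}.
\]
Every element of $\fo$ is $U(F)$-conjugate to some $(B,u,d)$ with $u\in V_\fo$. The indices $i$ are of three types.
\begin{itemize}
\item[(a)] $\nu_i\ne0$. The solutions $u_i$ form one free orbit $\bT_i(F)\xi_i$.
\item[(b)] $\nu_i=0$ and $E_i$ is a field. The only solution is $\xi_i=0$.
\item[(c)] $\nu_i=0$ and $E_i$ splits. The solutions form $L_i^+\cup L_i^-$.
\end{itemize}
Here, whenever $E_i$ splits, $L_i^\pm\cong F_i$ are its two factors. They are isotropic, and $t\in\bT_i(\A)\cong\A_{F_i}^\times$ acts on them by $t^{\pm1}$.

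Let $\bT_0$ be the product of the $\bT_i$ of type (b). It is anisotropic. Number the indices of type (c) from $1$ to $m$. For $\eps\in\{\pm\}^m$, let $u_\eps$ have component $1\in L_i^{\eps_i}$ for $1\le i\le m$, and $\xi_i$ for the other indices. The elements $X_\eps=(B,u_\eps,d)$ represent the orbits of maximal dimension in $\fo$. They all have stabilizer $\bT_0$.

Choose a parabolic subgroup $P\supset\bT$ and linear forms $\lambda_1,\dots,\lambda_m$ on $\fa_P$ such that $\lambda_i(H_P(t))=\log|t_i|$ for $t\in\bT(\A)$. One possible $P$ is the stabilizer of the flag $(L_1^-\oplus\dots\oplus L_i^-)_{i\le m}$. After conjugating $B$, we may take $P$ standard. For $s\in\C^m$ put $\lambda_s=\sum s_i\lambda_i$. The zeta integrals of \cite{Z} are
\[
\zeta_\eps(f,s)=\operatorname{vol}([\bT_0])\int_{\bT_0(\A)\bs U(\A)}f(x^{-1}\cdot X_\eps)\,e^{\lambda_s(H_P(x))}\,dx .
\]

\begin{theo}\label{th:zeta}
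The integral $\zeta_\eps(f,s)$ converges absolutely when $\eps_i\operatorname{Re}s_i<-1$ for all $i$, and it continues meromorphically to $\C^m$. The sum $\sum_\eps\zeta_\eps(f,s)$ is holomorphic at $s=0$, and its value there is $J_\fo(f)$.
\end{theo}

Throughout the proof we write
\[
f_x(u)=f(x^{-1}\cdot(B,u,d)),\qquad x\in U(\A),\ u\in V(\A).
\]
Then $f_{tx}(u)=f_x(t^{-1}u)$ for $t\in\bT(\A)$.

\subsection{Zeta integrals on the torus}

Give $\bT(\A)$ a product measure. For $i$ of type (c), normalize it so that $t\mapsto|t|$ sends the measure of $[\bT_i]$ to $dy/y$. For $\phi\in\cS(V(\A))$ put
\[
Z_\eps(\phi,s)=\int_{\bT_0(F)\bs\bT(\A)}\phi(t^{-1}u_\eps)\prod_{i=1}^m|t_i|^{s_i}\,dt,\qquad Z=\sum_\eps Z_\eps .
\]
Call $\phi$ \emph{cuspidal} if
\begin{equation}\label{eq:cusp}
\int_{L_i^\pm(\A)}\phi(u+w)\,dw=0\qquad\text{for $1\le i\le m$, both signs, and all $u$ with $u_i=0$.}
\end{equation}

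\begin{lem}\label{lem:torus}
\emph{(i)} The integral $Z_\eps$ converges absolutely when $\eps_i\operatorname{Re}s_i<-1$ for all $i$. The functions $Z_\eps\prod s_i(s_i^2-1)$ and $Z\prod(s_i^2-1)$ extend to entire functions. These entire functions, and the absolute integral in its domain, are bounded by a seminorm of $\phi$, locally uniformly in $s$.

\emph{(ii)} If $\phi$ is cuspidal, the function $t\mapsto\sum_{u\in V_\fo}\phi(t^{-1}u)$ on $[\bT]$ has $L^1$-norm bounded by a seminorm of $\phi$. Its integral is $Z(\phi,0)$.
\end{lem}

\begin{proof}
As distributions in $\phi$, all these expressions are tensor products over $i$, and seminorm bounds pass to tensor products. So we examine one factor at a time. Let $\theta_i(t)$ be the distribution $\phi\mapsto\sum_{\bar uu=\nu_i}\phi(t^{-1}u)$ on $E_i\otimes_F\A$.

If $E_i$ is a field, then $[\bT_i]$ is compact. If $E_i$ splits, the lattice estimate used for \eqref{eq:two} shows that the sum of $|\phi(t^{-1}u)|$ over the rational $u\notin L_i^{\mp}$ decreases rapidly as $|t|^{\pm1}\to0$, with seminorm bounds. In particular, $\theta_i$ is integrable over $[\bT_i]$ for types (a) and (b). Its integral is the $i$-th factor of $Z_\eps$.

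For type (c) we use Tate's computation \cite{Ta}. Write $\theta_i=\theta^++\delta_0+\theta^-$, where $\theta^\pm$ is the sum over $L_i^\pm\smallsetminus\{0\}$ and $\delta_0$ is evaluation at $0$. Let $\mu^\pm$ be integration over $L_i^\pm(\A)$. We have just seen that $\theta^\pm$ decreases rapidly as $|t|^{\pm1}\to0$. By Poisson summation, $\theta^\pm+\delta_0-|t|^{\pm1}\mu^\pm$ decreases rapidly as $|t|^{\pm1}\to\infty$. Therefore
\[
\theta_*^\pm(t)=\theta^\pm(t)+\mathbf 1_{|t|^{\pm1}>1}\,\bigl(\delta_0-|t|^{\pm1}\mu^\pm\bigr)
\]
decreases rapidly at both ends. For $\eps_i=\pm$ and $\pm\operatorname{Re}s_i<-1$, the $i$-th factor of $Z_\eps$ converges and equals
\begin{equation}\label{eq:tate}
\int_{[\bT_i]}\theta^\pm(t)|t|^{s_i}dt=\int_{[\bT_i]}\theta^\pm_*(t)|t|^{s_i}dt\ \pm\ \frac{\delta_0}{s_i}\ -\ \frac{\mu^\pm}{1\pm s_i}.
\end{equation}
The integral on the right is entire, and the poles at $0$ cancel in the sum over the two signs. For real $s$ in the domain of convergence, each factor is a positive tempered measure, hence so is their product. This proves (i).

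On a cuspidal $\phi$, any tensor product containing a factor $\mu^\pm$ vanishes. For $|t|\neq1$, the distributions $\theta_i(t)$ and $\theta_*^+(t)+\theta_*^-(t)$ differ by a multiple of $\mu^+$ or $\mu^-$. So we may replace the former by the latter in $\bigotimes_i\theta_i(t_i)$. Now (ii) follows from \eqref{eq:tate}.
\end{proof}

\subsection{Convergence and holomorphy}

For $x\in U(\A)$, let $\|x\|$ be the Euclidean norm of the pair of matrices $(x_\infty,x_\infty^{-1})$.

\begin{lem}\label{lem:cut}
Given $f$, there is a measurable function $\beta\ge0$ on $U(\A)$, compactly supported in the $\A^\infty$-variable, with two properties. First, $\int_{\bT(\A)}\beta(tx)\,dt=1$ whenever $f_x\ne0$. Second, for every $N$ and every seminorm $p$,
\[
\int_{U(\A)}\beta(x)\,\|x\|^Np(f_x)\,dx<\infty .
\]
\end{lem}

\begin{proof}
The orbit of the semisimple element $B$ is closed, so $\bT(F_v)\bs U(F_v)\to\fu(F_v)$ is a closed embedding at every place $v$. Since $\bT$ is connected, Lang's theorem and Hensel's lemma show that, at almost all places, integral points of the orbit lift to integral points of $U$. Hence $f_x\ne0$ forces $x^\infty\in\bT(\A^\infty)\Gamma'$ for a fixed compact set $\Gamma'$.

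At infinity, consider the supremum of $\min_{t}\|tx\|$ over the $x$ with $\|x_\infty^{-1}\cdot B\|\le y$. For large $y$ this is a finite semialgebraic function of $y$, and such a function grows at most polynomially \cite[\S2.6]{BCR}. So, for suitable $C$ and $k$, the set
\[
\mathcal D=\{x:\ x^\infty\in\Gamma',\ \ \|x\|\le C(1+\|x_\infty^{-1}\cdot B\|)^k\}
\]
meets every coset $\bT(\A)x$ with $f_x\ne0$. The intersections are compact. After enlarging $\Gamma'$ and $C$, each of them has measure at least $1$. On these cosets put $\beta(x)=\mathbf 1_{\mathcal D}(x)/\int\mathbf 1_{\mathcal D}(tx)\,dt$, and put $\beta=0$ elsewhere. Then $\beta\le\mathbf 1_{\mathcal D}$.

On $\mathcal D$ we have $p(f_x)\ll\|x\|^{k'}(1+\|x_\infty^{-1}\cdot B\|)^{-N'}$ for every $N'$, with $k'$ independent of $N'$. So $p(f_x)$ decreases on $\mathcal D$ faster than any power of $\|x\|$. Large negative powers of $\|x\|$ are integrable on $U(\A_\infty)$.
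\end{proof}

Integrating first along $\bT(\A)$, we find
\[
\zeta_\eps(f,s)=\int_{U(\A)}\beta(x)\,e^{\lambda_s(H_P(x))}Z_\eps(f_x,s)\,dx .
\]
On the support of $\beta$, the exponential is bounded by a power of $\|x\|$, locally uniformly in $s$. So Lemmas~\ref{lem:torus}(i) and~\ref{lem:cut} give the convergence, the continuation and the holomorphy asserted in Theorem~\ref{th:zeta}.

By analytic continuation, the distribution $Z(\cdot,0)$ is $\bT(\A)$-invariant. The value of $\sum_\eps\zeta_\eps(f,s)$ at $0$ is therefore
\begin{equation}\label{eq:zeta}
\zeta(f):=\int_{\bT(\A)\bs U(\A)}Z(f_x,0)\,dx .
\end{equation}
This expression is visibly $U(\A)$-invariant. It remains to prove that $J_\fo(f)=\zeta(f)$.

\subsection{Modification at a finite place}

Fix a finite place $v$. By linearity we may assume that $f=f_v\otimes f^v$, and we keep $f^v$ fixed. Let $\varphi$ be the restriction of $f_v$ to the closed set
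\[
\mathcal Y=(U(F_v)\cdot B)\times V(F_v)\times\{d\}.
\]
For $x\in U(F_v)$, define $\varphi_x$ on $V(F_v)$ in the same way as $f_x$. We call $\varphi$ \emph{cuspidal} if every $\varphi_x$ satisfies \eqref{eq:cusp} with $F_v$ in place of $\A$.

\begin{lem}\label{lem:vanish}
The kernels $k_{I,\fo}$ depend on $f_v$ only through $\varphi$. If $\varphi$ is cuspidal, then $k_{I,\fo}=0$ for all $I\ne\varnothing$.
\end{lem}

\begin{proof}
The case $I=\varnothing$ is clear. Otherwise let $k=\max I$ and $(B',u',d)\in\fo\cap\tm_I(F)$. Choose $\gamma\in U(F)$ with $\gamma\cdot B'=B$. By \eqref{eq:levi}, the factor at $v$ of the corresponding term of $k_{I,\fo}(x)$ is the integral over $Y\in\fn_I(F_v)$ of
\begin{equation}\label{eq:inner}
\int_{V_k(F_v)}f_v\bigl(x_v^{-1}\cdot(B'+Y,\,u'+w,\,d)\bigr)\,dw .
\end{equation}
The element $B'+Y$ has the same separable characteristic polynomial as $B'$, so it is semisimple. By Lemma~\ref{lem:class}(a) it equals $g\cdot B'$ for some $g\in N_I(F_v)$. This $g$ preserves the affine space $u'+V_k(F_v)$ and its measure. So \eqref{eq:inner} equals
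\[
\int_{\gamma V_k(F_v)}\varphi_y(\gamma u'+w)\,dw,\qquad y=\gamma g^{-1}x_v .
\]
This proves the first assertion.

The space $\gamma V_k$ is stable under $B$, so it is a non-zero isotropic ideal of $\prod E_i$. It is therefore a sum of spaces $L_i^\pm$ with distinct indices. Pick one of them. The ideal $\gamma(V_k\oplus V_k^\sharp)$ is non-degenerate and contains this $L_i^\pm$, so it contains $E_i$. The vector $\gamma u'\in V_\fo$ is orthogonal to that ideal. Hence its $i$-th component vanishes, and $i$ is of type (c). If $\varphi$ is cuspidal, integrating first over $L_i^\pm(F_v)$ gives zero.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:zeta}]
Suppose first that $\varphi$ is cuspidal. By Lemma~\ref{lem:vanish}, for every $T$,
\[
k^T_\fo(x)=k_{\varnothing,\fo}(x)=\sum_{\delta\in\bT(F)\bs U(F)}\ \sum_{u\in V_\fo}f_{\delta x}(u).
\]
Every $f_x$ is cuspidal. Lemmas~\ref{lem:torus}(ii) and~\ref{lem:cut} allow us to unfold the sum over $\delta$, and they give
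\[
J_\fo(f)=\int_{\bT(\A)\bs U(\A)}\int_{[\bT]}\sum_{u\in V_\fo}f_x(t^{-1}u)\,dt\,dx=\zeta(f).
\]

We now treat the general case. Every element of $C_c^\infty(\mathcal Y)$ is the restriction of some $f_v$. By Lemma~\ref{lem:vanish}, Theorem~\ref{th:inv} and \eqref{eq:zeta}, the difference $\Lambda(\varphi)=J_\fo(f)-\zeta(f)$ is a well-defined $U(F_v)$-invariant linear form on $C_c^\infty(\mathcal Y)$. We have shown that it kills cuspidal functions.

The space $\mathcal Y$ is fibred over the orbit of $B$, and the groups $U(F_v)$ and $\bT(F_v)$ are unimodular. In this situation Frobenius descent \cite[\S1.5]{Be} states that an invariant linear form can be written
\[
\Lambda(\varphi)=\int_{\bT(F_v)\bs U(F_v)}\Lambda_0(\varphi_x)\,dx,
\]
where $\Lambda_0$ is a $\bT(F_v)$-invariant distribution on $V(F_v)$.

For $1\le i\le m$ choose $t_i\in\bT_i(F_v)$ with $q_i=|t_i|\ne1$. Since $\bT$ is commutative, the rule $(\iota_i\varphi)_x(u)=\varphi_x(t_i^{-1}u)$ defines commuting automorphisms $\iota_i$ of $C_c^\infty(\mathcal Y)$. By the formula above, $\Lambda\circ\iota_i=\Lambda$. On the other hand, $\iota_i$ multiplies the integral over $L_i^\pm(F_v)$ in \eqref{eq:cusp} by $q_i^{\pm1}$. Hence
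\[
\varphi'=\prod_{i=1}^m\frac{(\iota_i-q_i)(\iota_i-q_i^{-1})}{(1-q_i)(1-q_i^{-1})}\ \varphi
\]
is cuspidal, and $\Lambda(\varphi)=\Lambda(\varphi')=0$.
\end{proof}

\end{document}
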